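\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\SA}{\mathbf{S}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hm}{\operatorname{hm}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\til}{\widetilde}
\newcommand{\ha}{\widehat}
\newcommand{\lin}{\overline}
\newcommand{\sem}{\setminus}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

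\begin{document}
\title{Loop-erased Markov chains\\ in doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider Markov chains whose paths converge to a Brownian excursion across a doubly connected domain. If two independent copies share a state wherever they cross macroscopically, then the loop-erasure converges to annulus SLE$_2$. No planarity, reversibility or quantitative estimate is assumed. Among chains whose bounded harmonic functions are asymptotically continuous, the condition is also necessary. The same holds for radial SLE$_2$. For a walk on $\delta\Z^2$ that carries one of $N$ random colours at each step, the loop-erasure converges to annulus SLE$_2$ exactly when $\delta^2N\to0$. This convergence is uniform up to the starting point, whatever the impression of the prime end.
\end{abstract}

\section{Introduction}
O.~Schramm \cite{Sch} introduced SLE to describe the scaling limit of loop-erased random walk (LERW). The convergence to radial SLE$_2$ was proved by G.~F.~Lawler, O.~Schramm and W.~Werner \cite{LSW}, for simple random walk and for other translation invariant lattice walks. D.~Zhan \cite{Z1} defined annulus SLE. His Theorem 1.2 states that annulus SLE$_2$ is the limit of the loop-erasure of a simple random walk on $\delta\Z^2$ conditioned to cross a doubly connected domain. The convergence there is uniform away from the starting prime end, and up to that prime end if its impression is a single point.

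Later, Zhan \cite{Z2} treated $\delta\Z^2$ in finitely connected domains, and Lawler and F.~Viklund \cite{LV} obtained the natural parametrization on that lattice. The closest result to ours is due to A.~Yadin and A.~Yehudayoff \cite{YY}: on a \emph{planar} graph, an invariance principle implies convergence to radial SLE$_2$. Chordal versions were proved by H.~Suzuki \cite{Su} and K.~Uchiyama \cite{U}. These proofs rest on a pointwise approximation of the discrete Poisson kernel, which can fail without planarity, as shown in \cite{YY}. Recently G.~Cai \cite{Cai} characterized SLE$_2$ through the Brownian loop soup. With D.~Croydon, X.~Li and D.~Shiraishi \cite{CCLS} he used that method to prove universality in three dimensions, for reversible networks satisfying Green function estimates.

In this paper the walk of \cite{Z1} is replaced by an arbitrary Markov chain. An invariance principle is then not enough, since a chain may return to the same place without returning to the same state. We identify the property that has to be added.

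\subsection{Annulus SLE and Brownian excursions}
For $0<p\le\infty$ let $\A_p=\{e^{-p}<|z|<1\}$ and $\CC_p=\{|z|=e^{-p}\}$. Let
$$\SA_r(z)=\lim_{N\to\infty}\sum_{k=-N}^N\frac{e^{2kr}+z}{e^{2kr}-z},\qquad \SA_\infty(z)=\frac{1+z}{1-z}.$$
The \emph{capacity} of a curve attached to $\CC_0$ is $p$ minus the modulus of the complementary component adjacent to $\CC_p$. For $p=\infty$ it is minus the logarithm of the conformal radius at $0$. Suppose a simple curve $\beta$ in $\A_p$ starts at a point of $\CC_0$ and tends to $\CC_p$. Then it can be parametrized by capacity $t\in[0,p)$, and there is a continuous real function $\xi$ such that the solution of
\begin{equation}\label{LE}
\partial_t\vphi_t(z)=\vphi_t(z)\,\SA_{p-t}(\vphi_t(z)e^{-i\xi_t}),\qquad\vphi_0(z)=z,
\end{equation}
maps $\A_p\sem\beta(0,t]$ conformally onto $\A_{p-t}$ and takes $\beta(t)$ to $e^{i\xi_t}$. This is Proposition 2.1 of \cite{Z1}, or Loewner's theorem if $p=\infty$. The annulus SLE$_2$ trace (radial, if $p=\infty$) is the simple curve with $\xi_t=\xi_0+B(2t)$, where $B$ is a standard Brownian motion.

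An \emph{$h$-process} is the Doob transform of killed Brownian motion by a positive harmonic function $h$. We treat two cases together.

\emph{Annulus case.} $D\subset\C$ is a doubly connected domain of modulus $p<\infty$ with boundary components $B_1,B_2$, and $w_0$ is a prime end on $B_1$. Let $W$ map $D$ conformally onto $\A_p$ with $W(w_0)=1$, and let $h=-\ln|W|$. Then $Z$ is the Brownian excursion from $w_0$ to $B_2$, that is, the $h$-process started from $w_0$. The curve $\beta^0$ is the image under $W^{-1}$ of the annulus SLE$_2$ trace started from $1$.

\emph{Disc case.} $D=\A_\infty$, $B_1=\CC_0$, $B_2=\{0\}$ and $W$ is the identity. Then $Z$ is the time reversal of Brownian motion from $0$ to $\CC_0$, which is an $h$-process for $h=-\ln|z|$. The curve $\beta^0$ is radial SLE$_2$ from a uniform point of $\CC_0$.

Let $D^*$ be obtained from $\ha\C$ by collapsing the two components of $\ha\C\sem D$ to points, again called $B_1$ and $B_2$. Identify $D^*$ with a round sphere, smoothly on $D$, and let $d_*$ be the resulting metric. Curves are always compared in the uniform distance modulo increasing reparametrization.

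\subsection{Definition of the chains}
For each $n$ let $X^n=(X_0,\dots,X_\zeta)$ be a Markov chain on a countable set $V_n$, with any initial law, a substochastic transition matrix $T$, and an a.s.\ finite lifetime $\zeta$. States that are never visited are discarded. Each state has a \emph{position} in $\C$, and many states may have the same position. Expressions such as $x\in\B(z;r)$, where $\B(z;r)$ is an open disc, refer to positions. Two paths \emph{meet} if they have a common \emph{state}. Likewise, the chronological loop-erasure $\LE$ erases a loop when a \emph{state} is repeated. A function $f$ on $V_n$ is \emph{harmonic} in $U\subset\C$ if $Tf=f$ at all states in $U$.

We write $X^n\to Z$ if the positions, joined by $d_*$-geodesics, converge in law to $Z$ in $D^*$. The largest step then tends to $0$ in probability, because $Z$ has no smooth subarc. This hypothesis concerns only the given initial law.

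A \emph{cross} is a pair of rectangles
$$R_1=[a_1,a_4]\times[b_2,b_3],\qquad R_2=[a_2,a_3]\times[b_1,b_4],$$
with $a_1<\dots<a_4$, $b_1<\dots<b_4$ and $[a_1,a_4]\times[b_1,b_4]\subset D$. A \emph{crossing} of $R_1$ is a subpath with one end in $\{\Ree z<a_1\}$, the other in $\{\Ree z>a_4\}$, and all remaining states in $R_1$. Crossings of $R_2$ are defined in the same way, vertically. Call sets $G_n\subset V_n$ \emph{full} if $\PP[X^n\subset G_n]\to1$. We consider three conditions.

\begin{itemize}
\item[(X)] For every cross, the probability that $X^n$ has a crossing of $R_1$ and an independent copy has a crossing of $R_2$, such that these two crossings do not meet, tends to $0$.
\item[(H)] There are full sets $G_n$ such that $f_n(x_n)-f_n(y_n)\to0$ whenever the functions $f_n:V_n\to[0,1]$ are harmonic in a fixed disc $\B(z;r)\subset D$ and the positions of $x_n,y_n\in G_n$ tend to $z$.
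\item[(M)] There are full sets $G_n$ and $c>0$ with the following property. If $\B(z;40r)\subset D$, then for all large $n$ and all $x,y\in G_n\cap\B(z;r)$, independent chains from $x$ and $y$ meet before leaving $\B(z;20r)$ with probability at least $c$.
\end{itemize}

\subsection{Main results}
\begin{Theorem}\label{main}
Suppose $X^n\to Z$, in the annulus case or the disc case. The following are equivalent:
\begin{itemize}
\item[(i)] (X) holds;
\item[(ii)] (H) and (M) hold;
\item[(iii)] (H) holds, and every subsequential limit of $\LE(X^n)$ is a.s.\ a simple curve;
\item[(iv)] (H) holds, and $\LE(X^n)\to\beta^0$.
\end{itemize}
If they hold and $X^n$ converges to $Z$ in the Euclidean metric, then $\LE(X^n)$ converges to $\beta^0$ in the Euclidean metric.
\end{Theorem}

Thus (X) alone implies convergence to SLE$_2$, and under (H) it is necessary. Condition (H) cannot be deleted from (iv): a coin toss between two disjoint copies of a chain destroys (X) without changing the curve. We do not classify the chains that fail (H). On a planar graph (X) is automatic, so we obtain the following corollary, whose disc case is the theorem of \cite{YY}.

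\begin{Corollary}
If $X^n$ moves along the edges of a graph drawn in the plane with non-crossing straight edges, and $X^n\to Z$, then $\LE(X^n)\to\beta^0$.
\end{Corollary}

For non-planar chains, (ii) is the convenient form. We apply it in the setting of \cite{Z1}. In the annulus case suppose $0\in B_1$ and $(0,a]\subset D$ for some $a>0$, and let $w_0$ be the prime end given by this segment. Let CRW be simple random walk on $\delta\Z^2$ from $\delta$, stopped at the first point where its polygonal path hits $\partial D$, and conditioned to stop on $B_2$. At each time give the walk an independent uniform colour from $\{1,\dots,N\}$. Let $\beta^{\delta,N}$ be the curve obtained by erasing a loop only when vertex and colour are both repeated.

\begin{Theorem}\label{colour}
Let $\delta_n\to0$. Then $\beta^{\delta_n,N_n}$ converges in law to $\beta^0$ in the Euclidean metric if and only if $\delta_n^2N_n\to0$.

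In particular, let $\beta^\delta$ be $\beta^{\delta,1}$ preceded by $[0,\delta]$ and parametrized by capacity. For every $\eps>0$ and all small $\delta$ there is a coupling with
$$\PP[\sup\{|\beta^\delta(t)-\beta^0(t)|:0<t<p\}>\eps]<\eps.$$
\end{Theorem}

The last statement is Theorem 1.2 of \cite{Z1} on the whole time interval, with the hypothesis on the impression removed.

\subsection{Some comments about the proof}
Without planarity a chain can pass over its own loop-erasure, and no discrete Beurling estimate is available. The main step is Proposition \ref{hit}, which says that the loop-erasure is nevertheless hit from nearby states. The role of such estimates in excluding quasi-loops is known from \cite{Sch,Koz,SS}. Our starting point is the observation of R.~Lyons, Y.~Peres and O.~Schramm \cite{LPS} that two chains have identically distributed futures once they meet. We turn it into a bound that holds with high probability, and then improve that bound by many trials on a small scale.

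To identify the limit we use the Poisson kernel observable of \cite{LSW,Z1}, but we do not approximate it by a discrete one. We pass to the limit first, and read off the martingale from the conditional law of the last part of $Z$.

The behaviour of CRW at a rough starting point is treated in Section 6. Related estimates in simply connected domains are found in \cite{Ch,U,Kar}. Standard facts on conformal maps and simple random walk are taken from \cite{Pom,LL}. Constants $c,C$ may change from line to line.

\section{Harmonic functions of the chain}
From now until the end of Section 4 we assume $X^n\to Z$, and often write $X$ for $X^n$. If $\mu(x)$ is the expected number of visits to $x$, the reversed path $\ha X$ is a Markov chain with matrix $\ha T(y,x)=\mu(x)T(x,y)/\mu(y)$. It converges to the reversal $\ha Z$ of $Z$. This is an $\ha h$-process, where $\ha h$ is the Poisson kernel at $w_0$ in the annulus case and $\ha h=1$ in the disc case. Condition (X) is invariant under reversal, and everything in this section applies to $\ha X$ with $B_1$ and $B_2$ exchanged.

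A \emph{gauge} is a sequence $g_n:V_n\to[0,1]$ with $Tg_n\le g_n$ and $\EE g_n(X_0)\to0$. By the maximal inequality,
\begin{equation}\label{gauge}
\PP_x[\max_t g_n(X_t)>\eps]\le g_n(x)/\eps .
\end{equation}
So the sets $\{g_n\le\eps_n\}$ are full if $\eps_n\to0$ slowly enough. Suppose $\psi_n$ are $[0,1]$-valued functions of paths that do not increase when the first state is deleted, and $\EE\psi_n(X)\to0$. Then $g_n(x)=\EE_x\psi_n(X)$ is a gauge. One example is $\psi^0$, the largest $d_*$-step plus the distance from the last state to $B_2$, truncated at $1$.

\subsection{Consequences of condition (H)}
Assume (H). If (M) is also assumed, intersect the two families $G_n$. We use the gauge
$$g_n(x)=\tfrac12\big(\PP_x[X\not\subset G_n]+\EE_x\psi^0(X)\big).$$
Write $x_n\Rightarrow z$ if $g_n(x_n)\to0$ and the position of $x_n$ tends to $z\in D$. Then $x_n\in G_n$ for large $n$. Every $z\in D$ is such a limit, since $Z$ visits every disc with positive probability. A limit statement proved for all such sequences holds uniformly over the states in a compact subset of $D$ with $g_n\le\eps_n$, for any $\eps_n\to0$. We use this without further comment.

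\begin{Lemma}\label{harm}
Assume (H).

(a) If $x_n\Rightarrow z$, the chain from $x_n$ converges to the $h$-process from $z$.

(b) Let $f_n:V_n\to[0,1]$ be harmonic in an open set $U\subset D$. Along a subsequence, $f_n(x_n)\to f(z)$ whenever $x_n\Rightarrow z\in U$, where $hf$ is harmonic in $U$.

(c) If $U=\B(z;r)$ and $x_n\Rightarrow x$, $y_n\Rightarrow y$ with $x,y\in\lin{\B(z;2r/3)}$, then $f_n(y_n)\ge cf_n(x_n)-o(1)$, uniformly in $f_n$, with an absolute $c>0$.
\end{Lemma}
\pf By a diagonal argument, (H) says that the oscillation on $G_n\cap\B(z;\rho)$ of $[0,1]$-valued functions harmonic in $\B(z;r)$ tends to $0$, uniformly, as $n\to\infty$ and then $\rho\to0$.

(a) Let $\Phi$ be a $[0,1]$-valued Lipschitz function of curves. Let $f_n(x)$ be the $\PP_x$-expectation of $\Phi$ applied to the path after its first exit from $\B(z;r)$, with value $0$ if there is no exit. It is harmonic in that disc, and $f_n(x_n)=\EE_{x_n}\Phi+O(r)+o(1)$. Let $\tau$ be the hitting time of $\B(z;\rho)$. As $n\to\infty$ and then $\rho\to0$, the difference between $f_n(x_n)$ and $\EE[f_n(X_\tau)\mid\tau<\infty]$ tends to $0$. Since $X^n\to Z$, the latter quantity tends to the corresponding expectation for the $h$-process from $z$. Now let $r\to0$.

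(b) Choose a subsequence that gives convergence at a countable dense set of points $z$. The oscillation bound extends the convergence to $U$, with a continuous limit. Optional stopping and (a) give the mean value property for the $h$-process.

(c) Apply (b), and Harnack's inequality to $hf$ and $h$. $\Box$

\subsection{Consequences of condition (X)}
\begin{Proposition}\label{XHM}
(X) implies (H) and (M).
\end{Proposition}
\pf Let $X'$ be an independent copy of $X$. Enumerate the crosses with rational coordinates. For a path $\omega$, let $\psi^k(\omega)$ be the probability that $\omega$ and $X'$ have disjoint crossings of the two rectangles of the $k$-th cross, in either order. By (X),
$$\til g_n(x)=\EE_x\sum_{k\ge0}2^{-k-1}\psi^k(X)$$
is a gauge. Call a sequence $(x_n)$ \emph{tame} if $\til g_n(x_n)\to0$. Every cross can be made rational by slightly shortening and widening its rectangles. So the chain from a tame sequence and $X'$ satisfy the conclusion of (X) for every cross.

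Let $\B(z;40r)\subset D$ and $Q_r=z+[-r,r]^2$. Consider the cross formed by the \emph{radial} rectangle $z+r([2,5]\times[-6,6])$ and the \emph{tangential} rectangle $z+r([3,4]\times[-7,7])$, together with its three rotations about $z$ by right angles. With probability tending to $1$, the chain from a tame sequence in $Q_r$ crosses a radial rectangle by the time it leaves $Q_{5r}$. Condition $X'$ to enter $\B(z;r)$, an event whose probability is bounded below. Let $E$ be the event that after this entrance, and before leaving $Q_{8r}$, it crosses all four tangential rectangles and then crosses all four again. Then $\PP[E]\ge c_0-o(1)$ with an absolute $c_0>0$, since $X'\to Z$.

\emph{Proof of (H).} Fix $f_n:V_n\to[0,1]$ harmonic near $z$. Let $\osc(r)$ be the supremum of $\limsup|f_n(x_n)-f_n(y_n)|$ over all subsequences and all tame $x_n,y_n\in Q_r$. We claim that for an absolute $\theta>0$ and all small $r$,
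\begin{equation}\label{osc}
\osc(r)\le(1-\theta^2)\osc(9r).
\end{equation}
Otherwise there are tame $x_n,y_n\in Q_r$ with $\lim(f_n(x_n)-f_n(y_n))>(1-\theta^2)\osc(9r)$ along a subsequence. By (\ref{gauge}), choose $\eps_n\to0$ so that $X'$ and the chains from $x_n$ and $y_n$ stay in $\{\til g_n\le\eps_n\}$ with probability tending to $1$. Let $F_n$ be the increasing affine function of $f_n$ whose infimum and supremum on $\{\til g_n\le\eps_n\}\cap Q_{9r}$ are $0$ and $1$. For large $n$ we have $F_n(x_n)>1-\theta^2$ and $F_n(y_n)<\theta^2$.

Along each of the three paths, from its entrance into $Q_r$ to its exit from $Q_{8r}$, the values of $F_n$ form a uniformly bounded martingale. (We set $f_n=0$ after death, and start $X'$ at its entrance into $\B(z;r)$.) These martingales stay in $[0,1]$ with probability tending to $1$. By the maximal inequality, $F_n\ge1-\theta$ all along the path from $x_n$ with probability at least $1-\theta-o(1)$. Similarly $F_n\le\theta$ along the path from $y_n$. Take the three paths independent. On $E$, outside an event of probability $o(1)$, $X'$ meets the path from $y_n$ in its first round and the path from $x_n$ in its second. So with probability at least $c_0(1-\theta)^2-o(1)$ the martingale $F_n(X')$ goes from below $\theta$ to above $1-\theta$. By optional stopping this probability is at most $\theta/(1-\theta)+o(1)$, a contradiction for small $\theta$. This proves (\ref{osc}). Hence $\osc(r)\to0$, and (H) holds for full sets of the form $\{\til g_n\le\eps_n\}$.

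\emph{Proof of (M).} We may now use Lemma \ref{harm}. Let $x_n\Rightarrow x$ and $y_n\Rightarrow y$ in $\lin{\B(z;r)}$. These sequences are tame. Let $A$ be the first crossing of a radial rectangle by the chain from $x_n$, and let $u_A(v)$ be the probability that the chain from $v$ meets $A$ before leaving $\B(z;20r)$. With probability tending to $1$, $u_A$ is harmonic in $\B(z;3r/2)$. If $v$ is the state at which $X'$ enters $\B(z;r)$, then $\EE u_A(v)\ge c_0-o(1)$. Lemma \ref{harm}(c) gives $\EE u_A(y_n)\ge cc_0-o(1)$. This is (M), for full sets of the form $\{g_n\le\eps_n\}$. $\Box$

\section{Subsequential limits of the loop-erasure}
Write $\gamma^t=\LE(X[0,t])$ and $\gamma=\gamma^\zeta$. The path $\gamma^{t+1}$ is obtained by cutting $\gamma^t$ at $X_{t+1}$ if this state lies on it, and by appending $X_{t+1}$ otherwise. So every initial segment of $\gamma^t$ equals $\gamma^{t'}$ for some $t'\le t$. Let $t_j$ be the time of the last visit of $X$ to $\gamma_j$. Then $\gamma_{j+1}=X_{t_j+1}$, and after time $t_j$ the chain avoids $\gamma[0,j]$. For a set $A$ of states, $H_A(x)$ is the probability that the chain from $x$ visits $A$. It satisfies $TH_A\le H_A$.

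\subsection{Hitting the loop-erasure}
The first lemma holds for any Markov chain with finite lifetime. In it and in the next lemma, $X$ continues a given finite path $\omega$, and $\gamma^t$ is the loop-erasure of $\omega$ followed by $X[0,t]$.

\begin{Lemma}\label{lps}
Let $Y$ be independent of $X$, with the same transition matrix and initial law $\lambda$. Let $\tau\in[0,\zeta]\cup\{\infty\}$ be a function of $X$, and let $\Pi$ be the longest common initial segment of the paths $\gamma^t$, $\tau\le t\le\zeta$. For every $\eps>0$,
$$\PP\Big[\tau<\infty,\ X[0,\tau]\mbox{ meets }Y,\ \int H_\Pi\,d\lambda\le\eps^2\Big]\le2\eps.$$
\end{Lemma}
\pf Let $m$ be the first time $X$ visits a state of $Y$. Given $Y$, this is a stopping time. If it is finite, let $J$ be the least index of a state of $\gamma^m$ visited by $X[m,\zeta]$. Given $Y$ and $X[0,m]$, the distribution function of $J$ is $F(j)=H_{\gamma^m[0,j]}(X_m)$. Therefore $\PP[m<\infty,\,F(J)\le\eps]\le\eps$.

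The segment $\gamma^m[0,J]$ is never erased, so it is contained in $\Pi$ if $m\le\tau<\infty$. If also $F(J)>\eps$, then $H_\Pi>\eps$ at the state $X_m$ of $Y$. But given $X$, the process $H_\Pi(Y_k)$ is a non-negative supermartingale. If its initial mean is at most $\eps^2$, it exceeds $\eps$ with probability at most $\eps$. $\Box$

\medskip
Now assume (H) and (M). Choose $\eps_n\to0$ such that $\Lambda_n'=\{g_n\le\eps_n^2\}$ is full, and let $\Lambda_n=\{g_n\le\eps_n\}$. The chain from a state of $\Lambda_n'$ stays in $\Lambda_n$ with probability at least $1-\eps_n$. Fix a small $s>0$. We say that a set of states is \emph{visible} at $z$ if, from every state of $\Lambda_n\cap\B(z;500s)$, the chain visits it before leaving $\B(z;1000s)$ with probability at least $s^{1/4}$.

\begin{Lemma}\label{pass}
Let $K\subset D$ be compact, $s$ small depending on $K$, and $n$ large depending on $s$. Let $z\in K\cap s\Z^2$, and let $\omega$ end at $x\in\Lambda_n$ with $7s/4\le|x-z|\le2s$. With probability at least $1-3s^{1/10}$, the path $\gamma^t$ is visible at $z$ for every time $t$ before the exit from $\B(z;3s)$ at which $X_t\in\B(z;s)$.
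\end{Lemma}
\pf It suffices to consider a fixed $z$ and $x=x_n\Rightarrow w$. Let $\rho=s^\kappa$ and $r_j=40^j\rho$. Run $X$ and an independent chain from $x$. When they first leave $\B(w;r_j)$, both are in $G_n\cap\B(w;2r_j)$ with probability $1-o(1)$. By (M) they then meet before leaving $\B(w;r_{j+1})$ with conditional probability at least $c$. Let $Y$ be the second chain from its exit from $\B(w;\rho)$ onwards. Use all $j\ge0$ with $r_{j+1}\le s/2$, and take $\kappa$ large depending only on $c$. Then $X$ and $Y$ meet before leaving $\B(w;s/2)$ with probability at least $1-s-o(1)$.

The disc $\B(w;s/2)$ lies in $\B(z;3s)\sem\B(z;s)$. Apply Lemma \ref{lps} to the chains killed on leaving $\B(z;3s)$, with $\tau$ the hitting time of $\B(z;s)$ and $\eps=s^{1/10}$. Outside an event of probability $3s^{1/10}$, either $\tau=\infty$ or $u(x)>s^{1/5}$. Here $u(v)$ is the $\PP_v$-mean of $H_\Pi$, for the killed chain, at the exit from $\B(w;\rho)$. The function $u$ is harmonic in $\B(w;\rho)$, and $u\le H_\Pi$. If $u(x)>s^{1/5}$, Lemma \ref{harm}(c) gives $H_\Pi(y_n)\ge cs^{1/5}-o(1)$ whenever $y_n\Rightarrow y\in\lin{\B(w;\rho/2)}$.

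By Lemma \ref{harm}(a), the chain from $\Lambda_n\cap\B(z;500s)$ reaches $\B(w;\rho/2)$ before leaving $\B(z;1000s)$ with probability at least $c/\ln(1/s)$. By (\ref{gauge}), its gauge at that moment tends to $0$ in probability. Since $cs^{1/5}/\ln(1/s)>2s^{1/4}$ for small $s$, the set $\Pi$ is visible at $z$. It is contained in all the paths $\gamma^t$ in question. $\Box$

\begin{Proposition}\label{hit}
Assume (H) and (M). For every compact $K\subset D$ and $\theta>0$, if $s$ is small and $n$ is large depending on $s$, then with probability at least $1-\theta$ the following holds for all times $t,u$:
$$X_u\in K\ \mbox{ and }\ \dist(X_u,\gamma^t)\le s\quad\Longrightarrow\quad H_{\gamma^t}(X_u)\ge1-\theta.$$
\end{Proposition}
\pf Let $K'\subset D$ be a compact neighborhood of $K$. For $z\in K'\cap s\Z^2$, a \emph{passage} at $z$ begins when $X$ enters $\B(z;2s)$ and ends when it next leaves $\B(z;3s)$. The following passage begins at the next entrance. A passage is \emph{bad} if its first state satisfies the hypothesis of Lemma \ref{pass} and the conclusion fails. Given the past at its beginning, this has probability at most $3s^{1/10}$, and it is decided by its end.

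From $\partial\B(z;2.8s)$, the process $Z$ avoids $\B(z;2.2s)$ forever with probability at least $c/\ln(1/s)$. So the limit superior of the probability that some $z$ has more than $s^{-1/20}$ passages is at most
$$Cs^{-2}\exp(-cs^{-1/20}/\ln(1/s)).$$
Call $z$ bad if one of its first $s^{-1/20}$ passages is bad. Passages at points more than $6s$ apart occupy disjoint time intervals. Conditioning on specified passages in the order in which they occur, we see that $50$ given points, mutually more than $6s$ apart, are all bad with probability at most
$$(3s^{1/10}s^{-1/20})^{50}=Cs^{5/2}.$$
There are $O(s^{-2})$ such sets of points with diameter at most $1000s$. Hence, for small $s$ and large $n$, the following hold with probability at least $1-\theta$. No such set consists of bad points; no point has more than $s^{-1/20}$ passages; $X\subset\Lambda_n'$; and all steps near $K'$ are shorter than $s/10$. Fix such an outcome and a time $t$.

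Let $y\in\Lambda_n$ be near $K$ and within distance $s$ of a state $v$ of $\gamma^t$. Since $\gamma^t$ starts near $B_1$, it has states $v_j$ with $\big||v_j-v|-10js\big|\le s/10$, for $0\le j<50$. The nearest points $z_j\in s\Z^2$ form a set as above, so some $z_j$ is not bad. The initial segment of $\gamma^t$ ending at $v_j$ is $\gamma^{t'}$ for a time $t'$ with $X_{t'}=v_j\in\B(z_j;s)$. It is therefore visible at $z_j$. Thus a fresh chain from $y$ visits $\gamma^t$ before moving a distance $1500s$ with probability at least $s^{1/4}$.

Suppose it fails. Apply Lemma \ref{harm}(a), and the Beurling estimate for Brownian motion to the polygon through $\gamma^t$. Except with probability $C(s/s^{1/3})^{1/2}+o(1)$, the chain comes back within $s$ of $\gamma^t$ before moving a further distance $s^{1/3}$. It can then try again. Start from $X_u$ and allow $k=\lfloor s^{-3/10}\rfloor$ trials. The total displacement is at most $2ks^{1/3}$, which is small, so all trials take place near $K$. We get
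$$1-H_{\gamma^t}(X_u)\le(1-s^{1/4})^k+Cks^{1/3}+o(1).$$
This is less than $\theta$ for small $s$ and large $n$, because $1/4<3/10<1/3$. $\Box$

\subsection{The limit is a simple curve}
For $r>0$ let $\nu_r$ be the largest $k$ for which there are times $u_0<\dots<u_k$ with $d_*(X_{u_{i-1}},X_{u_i})\ge r/4$ for all $i$. The variables $\nu_r$ are tight in $n$, and they bound the same quantities for $\gamma$. A family of curves with a bound on these quantities for every $r$ is precompact \cite{AB}. So $(X,\gamma)$ is tight, with no condition beyond $X^n\to Z$. Let $(Z,\beta)$ be a subsequential limit. Parametrize both curves on $[0,1]$ so that they are constant on no interval.

\begin{Proposition}\label{simple}
Assume (H) and (M). Almost surely $\beta$ is a simple curve from $B_1$ to $B_2$ contained in the range of $Z$. For every $b\in(0,1)$, after its last visit to $\beta(b)$ the curve $Z$ avoids $\beta[0,b)$.
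\end{Proposition}
\pf For a compact $K\subset D$, let $E(K,r,s)$ be the event that there are $i<j$ and $u\ge t_j$ with $X_u\in K$, $d_*(\gamma_i,\gamma_j)\ge r$ and $|X_u-\gamma_i|\le s$. We first show that
\begin{equation}\label{ql}
\lim_{s\to0}\limsup_n\PP[E(K,r,s)]=0.
\end{equation}
The \emph{marks} of a path are the successive indices at which it has moved a $d_*$-distance at least $r/4$ from the previous mark, beginning with index $0$. Let $\sigma_l$ be the marks of $X$, and let $\Pi_{l,k}$ be $\gamma^{\sigma_l}$ up to its $k$-th mark. On $E(K,r,s)$, with $s$ small, $X$ has a mark $\sigma_l\in(t_j,u]$, and $\gamma$ has a mark in $(i,j]$, say the $k$-th. Then $k,l\le\nu_r$ and $\gamma_i\in\Pi_{l,k}\subset\gamma[0,j]$. So $X[\sigma_l,\zeta]$ avoids $\Pi_{l,k}$. On the event of Proposition \ref{hit}, it nevertheless visits a state where $H_{\Pi_{l,k}}\ge1-\theta$. For fixed $k,l$ this has probability at most $\theta$, by the strong Markov property. Hence
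$$\PP[E(K,r,s)]\le\theta+\PP[\nu_r>N]+N^2\theta$$
for every $N$, which gives (\ref{ql}).

Realize the convergence almost surely. By (\ref{ql}) and Fatou's lemma, a.s.\ for every $K$ in a countable exhaustion and every rational $r$, there is $s>0$ such that $E(K,r,s)$ fails for infinitely many $n$. Given $b$, take indices $j_n$ corresponding to $b$, and a subsequential limit $u$ of the times of $Z$ corresponding to $t_{j_n}$. Then $Z_u=\beta(b)$ and $\beta[b,1]\subset Z[u,1]$. In particular $\beta$ is at $B_1$ only at time $0$ and at $B_2$ only at time $1$.

Let $0<a<b<1$ and $\beta(a)\ne\beta(b)$. Choose $K$ with $\beta(a)$ in its interior and $r<d_*(\beta(a),\beta(b))$, and take $u$ along the $n$ for which $E(K,r,s)$ fails. Then $\beta(a)\notin Z[u,1]$. It follows that $\beta$ never returns to $\beta(a)$ after time $b$, and that $Z$ avoids $\beta(a)$ after its last visit to $\beta(b)$. Both claims follow. $\Box$

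\subsection{Necessity of condition (X)}
\begin{Proposition}\label{nec}
If (H) holds and (X) fails, then some subsequential limit of $\gamma$ is non-simple with positive probability.
\end{Proposition}
\pf Pass to a subsequence along which disjoint crossings of some cross have probability bounded below. The four choices of directions are treated alike, so suppose they go rightwards and upwards. Consider the successive times at which $X$ completes a rightward crossing of $[a_1,(a_1+a_2)/2]\times[b_2,b_3]$. They are stopping times, their number is tight, and each rightward crossing of $R_1$ contains one. The same applies to $R_2$. The strong Markov property gives, along a subsequence, $\eps>0$ and states $x_n\Rightarrow z_1$, $y_n\Rightarrow z_2$ with the following property. With probability at least $\eps$, independent chains from them leave $R_1$ by the right side and $R_2$ by the top side without meeting. Here $\Ree z_1=(a_1+a_2)/2$ and $\Imm z_2=(b_1+b_2)/2$. Widen the rectangles slightly, so that $z_i$ is interior to $R_i$.

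Let $A$ be a path stopped on leaving $R_1$. If it leaves by the right side, let $u_A(y)$ be the probability that the chain from $y$ leaves $R_2$ by the top side without meeting $A$ in $R_1\cap R_2$. Otherwise let $u_A=0$. Each $u_A$ is harmonic in a fixed neighborhood of $z_2$, and $x\mapsto\EE_xu_A(y_n)$ is harmonic near $z_1$. By (H) there are small discs $U_i$ about $z_i$ such that for large $n$, all $A$, all $x\in G_n\cap U_1$ and all $y\in G_n\cap U_2$,
\begin{equation}\label{tube}
\EE_xu_A(y_n)\ge\eps/2,\qquad u_A(y)\ge u_A(y_n)-\eps/4.
\end{equation}

Choose connected open sets $O_1,O_2,O_3\subset D^*$ with disjoint closures as follows. The set $O_1$ contains $B_1$ and $U_1$. The set $O_2$ contains the right side of $R_1$ and $U_2$, and passes around the lower right corner of the cross. The set $O_3$ contains the top side of $R_2$ and $B_2$. Their closures avoid $R_1\cap R_2$, and intersect $R_1\cup R_2$ only in the left arm, in the right and lower arms, and in the upper arm, respectively.

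Require $X$ to do five things in turn: reach $U_1$ within $O_1$; leave $R_1$ by the right side; reach $U_2$ within $O_2$; leave $R_2$ by the top side without meeting the second piece; and stay in $O_3$ until it dies. By $X^n\to Z$ and Lemma \ref{harm}(a), the first, third and fifth have conditional probabilities bounded below. By (\ref{tube}), the whole event has probability bounded below.

On this event, if the steps are small, non-consecutive pieces have no common state. Since $X_{t_j+1}=X_{t_{j+1}}$, the times $t_j$ and $t_{j+1}$ belong to the same piece or to consecutive pieces. So $\gamma$ has a subpath inside the second piece from $O_1$ to $O_2$, and a later subpath inside the fourth piece from $O_2$ to $O_3$. In the limit these two arcs intersect in $R_1\cap R_2$. Between its two visits to the intersection point the curve is in $\lin{O_2}$, so it is not simple. $\Box$

\section{Annulus SLE$_2$ and the loop-erasure}
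In this section we assume (X). By Proposition \ref{XHM}, both $X$ and $\ha X$ satisfy (H) and (M). Identify $D$ with $\A_p$ by $W$, and let $(Z,\beta)$ be a subsequential limit. By Proposition \ref{simple}, $\beta$ is simple and starts at the same point of $\CC_0$ as $Z$. Parametrize it by capacity, and let $\xi_t$ and $\vphi_t$ be as in (\ref{LE}).

\subsection{Observables for the limit}
A \emph{collar} is the component containing $B_2$ of the complement, in $D^*$, of a piecewise smooth Jordan curve separating $B_1$ from $B_2$. Let $\tau_O$ be the exit time from a collar $O$.

\begin{Lemma}\label{indep}
Fix $t\in(0,p)$ and a collar $O$. On the event $\beta[0,t]\cap\lin O=\emptyset$, the conditional law of $\ha Z[0,\tau_O]$ given $\beta[0,t]$ and $\ha Z(\tau_O)$ equals its conditional law given $\ha Z(\tau_O)$ alone.
\end{Lemma}
\pf For a path $\omega$, join $B_1$ to the first point of $\LE(\omega)$ by a geodesic, and stop the resulting curve at the first state where its capacity is at least $t$. Call this curve $\eta(\omega)$. Capacity is continuous under uniform convergence of curves from $B_1$, by the Carath\'eodory kernel theorem, and it increases strictly along $\beta$. So $(X,\eta(X))$ converges in law to $(Z,\beta[0,t])$.

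Let $F$ be a continuous $[0,1]$-valued function of curves that vanishes on those coming within $d_*$-distance $\eps$ of $\lin O$. Put $F(\eta(\omega))=0$ if $\eta(\omega)$ is undefined. Appending a state $x$ to $\omega$ does not affect whether $\LE(\omega)$ begins with a given path that avoids $x$. So if $x$ is within $\eps$ of $\lin O$, appending it does not change $F(\eta(\omega))$.

Let $f_n(x)$ be the mean of $F(\eta(\omega))$ when $\omega$ is the reversal of the path of $\ha X$ started from $x$. By the last remark, $f_n$ is harmonic for $\ha X$ near $\lin O$, and for bounded continuous $\Phi$,
$$\EE[\Phi(\ha X[0,\tau_O])F(\eta(X))]=\EE[\Phi(\ha X[0,\tau_O])f_n(\ha X(\tau_O))].$$
Lemma \ref{harm}(b) for $\ha X$ gives a continuous function $f$, independent of $\Phi$, such that
$$\EE[\Phi(\ha Z[0,\tau_O])F(\beta[0,t])]=\EE[\Phi(\ha Z[0,\tau_O])f(\ha Z(\tau_O))].$$
This extends to bounded measurable $\Phi$. The right side is unchanged when $\Phi$ is replaced by its conditional expectation given $\ha Z(\tau_O)$, and hence so is the left side. As $F$ and $\eps$ are arbitrary, the lemma follows. $\Box$

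\medskip
Define
$$P_t(z)=\ln|\vphi_t(z)|+(p-t)\Ree\SA_{p-t}(\vphi_t(z)e^{-i\xi_t})$$
in the annulus case, and $P_t(z)=\Ree\SA_\infty(\vphi_t(z)e^{-i\xi_t})$ in the disc case. This is a Poisson kernel of the slit domain with pole at the tip. It has flux $2\pi$ through $\CC_p$ in the first case, and value $1$ at $0$ in the second. Fix $q<p$. There is $l<p$ such that curves of capacity at most $q$ avoid $\{|z|\le e^{-l}\}$.

\begin{Proposition}\label{mart}
For $e^{-p}<|z|<e^{-l}$, the process $P_t(z)$, $0\le t\le q$, is a continuous martingale in the filtration of $\beta$.
\end{Proposition}
\pf Fix $b\in(l,p)$, and let $\mathbf m$ be the uniform probability measure on $\CC_b$. The normalization shows that $c_b=\int P_t\,d\mathbf m$ is $p-b$ in the annulus case and $1$ in the disc case. Let $V$ be the point where $\ha Z$ first hits $\CC_b$. We claim that for $0<t\le q$,
\begin{equation}\label{cond}
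\PP[V\in dz\mid\beta[0,t]]=c_b^{-1}P_t(z)\,\mathbf m(dz).
\end{equation}
The proposition follows from this, since $P_t(z)$ is continuous in $(t,z)$, and is bounded on $\CC_b$ by Harnack's inequality.

By the reversibility and rotation invariance of the Brownian excursion measure, the law of $V$ is proportional to $\ha h\,d\mathbf m$. This is also clear in the disc case. Let $O',O$ be collars with $\CC_b\subset O'$ and $\lin{O'}\subset O$. With $\hm$ denoting harmonic measure, the law of $(V,\ha Z(\tau_{O'}),\ha Z(\tau_O))$ is proportional to
$$\mathbf m(dz)\,\hm_{O'}(z,dw')\,\hm_O(w',dw)\,\ha h(w).$$
So, whatever the value of $w$, the density of $V$ given $w'$ and $w$ is $k_{O'}(z,w')$, the Poisson kernel of $O'$ at $w'$ normalized to have mean $1$ on $\CC_b$.

Apply Lemma \ref{indep} to all collars $O$ bounded by rational polygons, and condition on $\beta[0,t]$. Every collar $O'\supset\CC_b$ whose closure avoids $\beta[0,t]$ has its closure in one of these, whose closure also avoids $\beta[0,t]$. So a.s., for all such $O'$, the conditional density of $V$ is the conditional mean of $k_{O'}(z,\ha Z(\tau_{O'}))$. Take $O'$ bounded by $\vphi_t^{-1}(\CC_\eps)$, and let $\eps\to0$. By Proposition \ref{simple}, $\ha Z$ first hits $\beta[0,t]$ at the tip. Hence $\vphi_t(\ha Z(\tau_{O'}))\to e^{i\xi_t}$. In the coordinate $\vphi_t$, the kernel $k_{O'}$ is a normalized Poisson kernel of a round annulus or disc. It therefore converges boundedly on $\CC_b$ to $P_t/c_b$. This proves (\ref{cond}). $\Box$

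\subsection{The driving process}
\begin{Proposition}\label{drive}
The curve $\beta$ has the law of $\beta^0$.
\end{Proposition}
\pf Let $\til\SA_r(w)=-i\SA_r(e^{iw})$. This function is meromorphic in $\C$ with a simple pole at $0$. Lemma 3.1 of \cite{Z1} states that
\begin{equation}\label{heat}
\partial_r\til\SA_r=\til\SA_r\til\SA_r'+\til\SA_r''.
\end{equation}
For $\til\SA_\infty(w)=\cot(w/2)$ the right side vanishes. The functions $\Imm\til\SA_r'$ and $\Imm\til\SA_r''$ are linearly independent on every open set. Indeed, a relation would make a real combination of $\til\SA_r'$ and $\til\SA_r''$ constant, which the orders of their poles forbid.

Lift $\vphi_t$ by $e^{i\til\vphi_t(z)}=\vphi_t(e^{iz})$, and put $r=p-t$ and $w_t=\til\vphi_t(z)-\xi_t$. Then $\partial_t\til\vphi_t(z)=\til\SA_r(w_t)$. Moreover $P_t(e^{iz})$ equals $-\Imm(w_t+r\til\SA_r(w_t))$ in the annulus case, and $-\Imm\til\SA_\infty(w_t)$ in the disc case.

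Let $e^{iz}$ range over a countable dense subset of $\{e^{-p}<|\cdot|<e^{-l}\}$. At each time, $\Imm\til\SA_r'(w_t)\ne0$ for some such $z$. By continuity, finitely many points serve for all $t\in[0,q]$, with a positive lower bound on the absolute value. Localize this finite set and this bound. The implicit function theorem then divides $[0,q]$, by stopping times, into finitely many intervals on each of which $\xi_t$ is a smooth function of $t$, $\til\vphi_t(z)$ and $P_t(e^{iz})$ for one $z$. So $\xi$ is a continuous semimartingale. Let $A$ be its finite variation part.

By It\^o's formula and (\ref{heat}),
$$dP_t(e^{iz})=r\Big(\Imm\til\SA_r'(w_t)\,d\xi_t-\Imm\til\SA_r''(w_t)\big(\tfrac12d\langle\xi\rangle_t-dt\big)\Big),$$
with the factor $r$ omitted in the disc case. By Proposition \ref{mart}, the finite variation part vanishes for all $z$ in the dense set. Linear independence gives $dA=0$ and $d\langle\xi\rangle=2\,dt$. Since $q$ is arbitrary, L\'evy's theorem gives $\xi_t=\xi_0+B(2t)$ on $[0,p)$, with $B$ independent of $\xi_0$. Finally $e^{i\xi_0}$ is the starting point of $Z$. $\Box$

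\medskip
\noindent{\bf Proof of Theorem \ref{main}.} Propositions \ref{XHM}, \ref{simple} and \ref{nec} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i). Tightness and Proposition \ref{drive} give (i)$\Rightarrow$(iv). Since $\beta^0$ is simple, (iv)$\Rightarrow$(iii).

Suppose $X^n\to Z$ in the Euclidean metric. The argument before Proposition \ref{simple} then shows that $\gamma$ is tight in that metric. A Euclidean limit projects to $\beta$ in $D^*$. It lies in the range of $Z$, which has just one point on each $B_i$. So it is $\beta$ with these two endpoints added. $\Box$

\section{Coloured random walks}
We use the notation of Theorem \ref{colour}. Let $f(v)$ be the probability that simple random walk from $v$ hits $B_2$ before $B_1$, so that CRW is the Doob transform by $f$. The next proposition is proved in Section 6.

\begin{Proposition}\label{crw}
Almost surely $Z$ tends to $0$ at its initial time. As $\delta\to0$, CRW converges in law to $Z$ in the Euclidean metric.
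\end{Proposition}

\noindent{\bf Proof of Theorem \ref{colour}.} The pairs (vertex, colour) form a Markov chain, which converges to $Z$ by Proposition \ref{crw}. A function $u$ that is harmonic for it in a disc does not depend on the colour there. So $uf$ is discrete harmonic in a slightly smaller disc. Since $f$ is locally bounded below, the discrete gradient estimate for $uf$ and $f$ gives (H), with $G_n=V_n$. By Theorem \ref{main}, it remains to decide when (M) holds.

Let $\B(z;40r)\subset D$ and $R=r/\delta$. By Harnack's inequality, up to the exit from $\B(z;20r)$ the density of CRW with respect to simple random walk lies between two absolute constants. So consider two independent coloured simple random walks from $\B(z;r)$, killed on leaving $\B(z;20r)$. Let $I_0$ count the pairs of times $(i,j)\ne(0,0)$ at which their vertices agree, and let $I$ count those at which their colours agree as well. The Green function of the disc is at most $C\ln(80r/(\delta+|v-w|))$, and is at least $c$ for $v,w\in\B(z;r)$. Summing over the one or two meeting vertices gives
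$$cR^2\le\EE I_0\le CR^2,\qquad\EE I_0^2\le CR^4.$$
The colours agree at one pair of times with probability $1/N$, and at two distinct pairs with probability $1/N^2$. So $\EE I=\EE I_0/N$ and $\EE I^2\le\EE I+\EE I_0^2/N^2$. Hence
$$c\min\Big\{1,\frac{r^2}{\delta^2N}\Big\}\le\PP[I>0]\le\frac{Cr^2}{\delta^2N}.$$
If $\delta_n^2N_n\to0$, the lower bound gives (M). If $\delta_n^2N_n\ge\lambda>0$ infinitely often, then for those $n$ two walks from distinct vertices meet with probability at most $Cr^2/\lambda$. As $r$ is arbitrary, (M) fails.

For the last statement, couple and parametrize the curves on $[0,1]$ so that they converge uniformly. The capacities of their initial arcs are increasing functions that converge pointwise to a homeomorphism of $[0,1]$ onto $[0,p]$. So the inverse functions converge uniformly, and therefore so do the curves parametrized by capacity. $\Box$

\section{Convergence of the conditional random walk}
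It remains to prove Proposition \ref{crw}. The difficulty is that a small neighborhood of $w_0$ may have a large Euclidean diameter. We must show that CRW does not travel far before it gets away from $B_1$.

Only vertices that the walk can reach from $\delta$ are considered. Let $G(v)$ be the expected number of visits to $v$ by the simple random walk from $\delta$, killed on $\partial D$, divided by $f(\delta)$. This function is bounded, is harmonic except at $\delta$, and is zero on $\partial D$. The expected number of visits of CRW to $v$ is $G(v)f(v)$. By the maximum principle, each vertex $v$ is joined to $\delta$ by a lattice path on which $G\ge G(v)$, and to $B_2$ by one on which $f\ge f(v)$.

Let $\|z\|=\max\{|\Ree z|,|\Imm z|\}$. Fix a small $\eta<a/4$ such that the square $\{\|z\|\le4\eta\}$ avoids $B_2$ and does not contain $B_1$. All radii below are rounded to multiples of $4\delta$, so that the contours we use run along the lattice. For small $r$ let $S_r$ be the component of $D\cap\{\|z\|=r\}$ that contains $r$. This crosscut separates from $B_2$ a simply connected domain $U_r\supset(0,r)$. The crosscuts $S_r$ form a chain for $w_0$, so $W(U_r)$ shrinks to $1$ as $r\to0$.

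\subsection{Products of harmonic functions}
We first note that
\begin{equation}\label{prod}
G(v)f(v)\le C\qquad\mbox{if }\|v\|\le\eta.
\end{equation}
Let $d=\dist(v,\partial D)=\dist(v,B_1)$. Let $Q$ be the set of vertices in $\B(v;d/4)$ if $d>10\delta$, and $Q=\{v\}$ otherwise. From $Q$, simple random walk hits $B_1$ within $C|Q|$ steps with probability at least $c$. So its expected total time in $Q$ is at most $C|Q|$. By Harnack's inequality for $f$, the same holds for CRW. Thus $\sum_QGf\le C|Q|$, and Harnack's inequality for $G$ and $f$ gives (\ref{prod}).

\begin{Lemma}\label{two}
Suppose $100\delta\le\rho\le\eta/4$. Let $I$ and $I'$ be components of $D\cap\{\|z\|=\rho\}$ and $D\cap\{\|z\|=4\rho\}$, and let $\Gamma,\Gamma'$ be lattice paths from $I$ to $I'$. If these four sets lie in a simply connected subdomain of $D$, then $\min_\Gamma f\cdot\min_{\Gamma'}G\le C$.
\end{Lemma}
\pf Take the union of $\Gamma$, $\Gamma'$ and the subarcs of $I$ and $I'$ between their ends, and fill in the bounded complementary components. The result is a simply connected lattice complex $F\subset D$. The set $F\cap\{\|z\|=2\rho\}$ separates the two subarcs in $F$. By unicoherence, one of its components $J$ does so. Hence $J$ is a lattice path that intersects both $\Gamma$ and $\Gamma'$.

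From a vertex of $J$, the unkilled walk surrounds $0$ within $\{\rho<\|z\|<4\rho\}$ with probability at least $c$. In doing so it hits $B_1$, and before that it must leave $F$ through $\Gamma\cup\Gamma'$. So $H_\Gamma+H_{\Gamma'}\ge c$ on $J$, where $H$ now refers to the walk killed on $\partial D$. Each of the two functions equals $1$ somewhere on $J$, and changes by a factor of at most $4$ along an edge. So both are at least $c/8$ at some $v\in J$. Then $f(v)\ge(c/8)\min_\Gamma f$ and $G(v)\ge(c/8)\min_{\Gamma'}G$. Now apply (\ref{prod}). $\Box$

\begin{Lemma}\label{alt}
Let $r<\eta/100$ and let $\delta$ be small. Let $Q$ be a component of the graph formed by the vertices and edges lying in $D\cap\{\eta/4<\|z\|<\eta\}$. Then
$$\max_QG\le C_r\qquad\mbox{or}\qquad\max_QG\cdot\max_Qf\le C(r/\eta)^\alpha.$$
Here $C,\alpha>0$ are absolute, and $C_r$ depends only on $r$ and $D$.
\end{Lemma}
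\pf Since $Q$ avoids $S_r$, it lies outside $U_r$ or inside it. In the first case $\max_QG\le\max_{S_r}G$. Follow a path from the maximizing vertex to $\delta$ on which $G$ is at least this maximum. Let $\Gamma'$ be its part from the last visit to $S_r$ to the next visit to $S_{r/4}$. On $\Gamma=[r/4,r]$ the function $f$ is bounded below independently of $\delta$. Lemma \ref{two}, applied in $U_{2r}$, gives the first alternative.

In the second case let $\Omega\supset\Omega'$ be the components of $D\cap\{\|z\|>2r\}$ and $D\cap\{\|z\|>8r\}$ that contain $Q$. They lie in $U_r$, and are bounded in $D$ by crosscuts of the simply connected domain $U_{3r/2}$. The set $(0,r]\cup S_r$ is connected. So a single crosscut $I\subset\{\|z\|=2r\}$ separates $\Omega$ from it, and hence from both $\delta$ and $B_2$. In the same way we get $I'\subset\Omega\cap\{\|z\|=8r\}$ for $\Omega'$.

From the vertices maximizing $f$ and $G$ on $I'$, take the paths to $B_2$ and to $\delta$ given by the maximum principle, and stop them at $I$. Lemma \ref{two} gives $\max_{I'}f\cdot\max_{I'}G\le C$. On the side of $I'$ containing $Q$, both functions are bounded and harmonic, and vanish on $\partial D$. A walk from $Q$ to $I'$ has probability at least $c$ of hitting $B_1$ in each dyadic annulus between the radii $8r$ and $\eta/4$. So it reaches $I'$ with probability at most $C(r/\eta)^\alpha$. The second alternative follows. $\Box$

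\subsection{Proof of Proposition \ref{crw}}
Let $\theta>0$. Let $Y$ be simple random walk killed on $\partial D$, and $\tau$ its hitting time of $\{\|z\|=\eta\}$. For $\|v\|\le\eta$ define
$$u(v)=\EE_v[f(Y_\tau);\ \tau<\infty,\ f(Y_t)\le\theta\mbox{ for all }t\le\tau].$$
Then $u(\delta)/f(\delta)$ is the probability that CRW reaches $\{\|z\|=\eta\}$ while staying in $\{f\le\theta\}$. We have $0\le u\le\min\{f,\theta\}$ and $u=0$ on $\partial D$. Also $\Delta u\ge0$ in $\{\|z\|<\eta\}$, where $\Delta u(v)$ is the mean of $u$ over the four neighbors minus $u(v)$.

Let $\phi$ be a smooth cutoff on the scale $\eta$, equal to $1$ for $\|z\|\le\eta/2$ and to $0$ for $\|z\|\ge3\eta/4$. Write $|\nabla u|(v)$ for the largest increment of $u$ on an edge at $v$. Then
$$\frac{u(\delta)}{f(\delta)}=-\sum_vG(v)\Delta(\phi u)(v)\le C\sum_{v\in L}G(v)\Big(\frac\delta\eta|\nabla u|(v)+\frac{\delta^2}{\eta^2}u(v)\Big),$$
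where $L=\{\eta/2-\delta\le\|v\|\le3\eta/4+\delta\}$. Let $Q$ be as in Lemma \ref{alt}. The Caccioppoli inequality for non-negative subharmonic functions vanishing on $\partial D$ gives
$$\sum_{Q\cap L}|\nabla u|^2\le C(\delta/\eta)^2\sum_Qu^2.$$
By the Cauchy--Schwarz inequality, $Q$ contributes at most $C(\delta/\eta)^2|Q|\max_QG\max_Qu$ to the sum above. Since $\sum_Q|Q|\le C(\eta/\delta)^2$, Lemma \ref{alt} yields
\begin{equation}\label{start}
\limsup_{\delta\to0}u(\delta)/f(\delta)\le C\big(C_r\theta+(r/\eta)^\alpha\big).
\end{equation}
This can be made arbitrarily small by choosing first $r$ and then $\theta$.

By the discrete Beurling estimate, the vertices with $\|v\|\le\eta$ and $f(v)>\theta$ lie in a fixed compact subset of $D$ for all small $\delta$. Let $\sigma_\eps$ be the first time at which CRW is in $\{h\ge\eps\}$. Then (\ref{start}) shows that for every small $\eta$,
$$\lim_{\eps\to0}\limsup_{\delta\to0}\PP\big[\mathrm{CRW}[0,\sigma_\eps]\not\subset\{\|z\|\le\eta\}\big]=0.$$
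Outside this event the initial piece has diameter $O(\eta)$ and stays in $U_{2\eta}$. Its endpoint lies in a compact subset of $D$. From such points, the invariance principle and the Beurling estimate show that CRW converges to the $h$-process in the Euclidean metric, uniformly in the starting point, because the conditioning event has probability bounded below.

As $\eta$ is arbitrary, CRW is tight in the Euclidean metric. Any limit starts at $0$, and is an $h$-process after an initial piece of arbitrarily small diameter. Since $W(U_{2\eta})$ shrinks to $1$, the starting points of these $h$-processes tend to $w_0$. So the limit is the excursion $Z$, with $0$ added as its initial point. $\Box$

\end{document}
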